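\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\al}{\alpha}
\numberwithin{equation}{section}

\begin{document}
\title[The converse of the polynomial property]{The converse of the polynomial property for $Q$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Kedem attached a cluster algebra to the $Q$-system of each simple Lie algebra $\g$, and showed that the Laurent phenomenon turns its elements into virtual characters of $\g$. We prove the converse, in all types. A Laurent polynomial in the $Q$-system variables lies in the upper cluster algebra if and only if infinitely many of its time translates become virtual characters at the Kirillov--Reshetikhin point. For an arbitrary rational function with this property, the only obstruction is a denominator built from conserved quantities, and we show that it is of cyclotomic type. The proof uses a solution of the $Q$-system on the twisted universal centralizer of a simply-laced group. We also show that cluster variables need not specialize to multiples of true characters.
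\end{abstract}
\maketitle

\section{Introduction}

The characters of the Kirillov--Reshetikhin (KR) modules of a quantum affine algebra $U_q(\widehat\g)$ obey a quadratic recursion, the $Q$-system. It goes back to \cite{KR,HKOTY}, and was established in general in \cite{Nak,Her}. Although each step of the recursion involves a division, its solution consists of polynomials in the fundamental KR characters.

Kedem \cite{Ke} for simply-laced $\g$, and Di Francesco and Kedem \cite{DFK} for all $\g$, embedded this recursion in a cluster algebra. The latter paper explains the polynomiality by the Laurent phenomenon. The same explanation applies to every cluster variable, and the authors of \cite{DFK} leave open what this larger supply of polynomials means in representation theory.

We show here that the implication can be reversed. Take a Laurent polynomial in KR characters, and increase the highest weights of all the modules in it together. If the result is a virtual character infinitely often, then the expression is Laurent in \emph{every} cluster (Theorem~\ref{main}). The upper cluster algebra can therefore be defined without mutations. It is the ring of all such expressions, and the Laurent phenomenon accounts for every divisibility by KR characters that is uniform in the weights. Theorem~\ref{rational} treats arbitrary denominators.

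The closest earlier interpretation is due to Cautis and Williams \cite{CW}. They identify the cluster algebra for $GL_n$ with the equivariant $K$-theory of the affine Grassmannian, and conjecture the same in general; see also \cite{Dum}. This $K$-theory is the coordinate ring of a universal centralizer \cite{BFM}. Williams \cite{Wil} realized the simply-laced and the twisted $Q$-systems on Coxeter double Bruhat cells and obtained their conserved quantities. These cells are compared with centralizers in \cite{FT}, and generalized minors are related to KR modules of simply-laced type in \cite{FL}. Section~\ref{centralizer} adapts this circle of ideas to a disconnected group, so as to cover the non-simply-laced systems of \cite{DFK}. We use it as a tool, and the new point is the converse theorem. In form, that theorem is an analog of the quotient theorem for linear recurrences of Corvaja and Zannier \cite{CZ}, but we do not use their result.

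Our answer to the question of \cite{DFK} is partial. It describes the algebra, but does not single out the cluster variables in it, and it is not a categorification. We do prove that the most direct stronger answer, that cluster variables specialize to characters of modules, is false.

Section 2 fixes the notation and states the results. Section 3 solves the $Q$-system in terms of centralizers. Section 4 contains the proofs of the two theorems. Section 5 discusses their sharpness and the failure of positivity.

\section{Definitions}

\subsection{The $Q$-system}
Let $\g$ be a simple Lie algebra with Cartan matrix $C$, weight lattice $P$, Weyl group $W$, and simple roots indexed by $I_r=\{1,\dots,r\}$. Let $d\in\{1,2,3\}$ be its lacing number. Put $t_\al=1$ for long roots and $t_\al=d$ for short roots; if $d=1$, all roots are long. We write $\al\sim\beta$ for adjacent nodes. In that case $|C_{\al,\beta}|$ is $d$ if $\al$ is short and $\beta$ is long, and $1$ otherwise. The $Q$-system is
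\begin{equation}\label{Q}
Q_{\al,k+1}Q_{\al,k-1}=Q_{\al,k}^2-\prod_{\beta\sim\al}\ \prod_{i=0}^{|C_{\al,\beta}|-1}Q_{\beta,\lfloor (t_\beta k+i)/t_\al\rfloor},\qquad \al\in I_r,\ k\in\Z .
\end{equation}
We regard its general solution as a family of elements of the field $\cF$ of rational functions over $\C$ in the $2r$ variables $Q_{\al,0},Q_{\al,1}$. The system is invariant under the time translation
$$S:\ Q_{\al,k}\mapsto Q_{\al,k+2t_\al},$$
which is an automorphism of $\cF$.

Let $R=\Z[P]^W$ be the ring of virtual characters, and $R_\C=\C\otimes R$. For $k\ge0$, let $\chi_{\al,k}\in R$ be the character of the KR module with highest weight $k\omega_\al$. This weight has multiplicity one. We have $\chi_{\al,0}=1$, the ring $R$ is the polynomial ring in the $\chi_{\al,1}$, and the $\chi_{\al,k}$ satisfy \eqref{Q} for $k\ge1$ \cite{Nak,Her}. The \emph{KR point} is the specialization $Q_{\al,0}\mapsto1$, $Q_{\al,1}\mapsto\chi_{\al,1}$.

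\subsection{The cluster algebra}
We use the following result of \cite[Sections 2 and 3]{DFK}. After the $Q_{\al,k}$ are multiplied by suitable roots of unity depending only on $\al$, they are all cluster variables of one cluster algebra without coefficients. For each $m\in\Z$, this algebra has a seed
$$
\bx[m]=(Q_{\al,2t_\al m},\,Q_{\al,2t_\al m+1})_{\al\in I_r},\qquad
B=\begin{pmatrix}C^t-C&-C^t\\ C&0\end{pmatrix}.
$$
The mutation of $\bx[0]$ at $Q_{\al,1}$ is the relation \eqref{Q} with $k=0$. Since we work over $\C$, we leave the roots of unity out of the notation.

For a cluster $\bx$, let $\cL(\bx)\subset\cF$ be its ring of Laurent polynomials, and put $\cL_m=\cL(\bx[m])$. The \emph{upper cluster algebra} $\cU$ is the intersection of all the rings $\cL(\bx)$. It contains every cluster variable and is stable under $S$. We have $\det B=(\det C)^2\neq0$. By \cite[Corollary 1.9]{BFZ}, the algebra $\cU$ is therefore the intersection of the Laurent rings of any one cluster and its $2r$ neighbors. In particular it is a Krull domain, and each $\cL(\bx)$ is a localization of it.

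The next lemma is a variant, without factoriality, of an argument in \cite{GLS}.

\begin{lemma}\label{coprime}
Two cluster variables that lie in the same height one prime of $\cU$ are proportional.
\end{lemma}
\begin{proof}
Let $x=x_k$ belong to a cluster $\bx$, with exchange relation $x_kx_k'=E_k$. The valuation of a height one prime of $\cU$ is that of a prime divisor in one of the $2r+1$ Laurent rings at $\bx$. The element $x$ is a unit in all of them except the one containing $x_k'$. Hence the height one primes containing $x$ correspond to the irreducible factors of $E_k$, and they contain no other member of $\bx$.

Up to a unit, $E_k=1+y^e$, where $y$ is a Laurent monomial with primitive exponent vector. So the factors are the $y-\zeta$ with $\zeta^e=-1$. Let $\Gamma$ be the group of rescalings of $\bx$ that fix the ratio of the two monomials in each of the $2r$ exchange relations. It rescales every cluster variable. The exchange matrix is nonsingular, so $y$ has order exactly $e$ as a character of $\Gamma$. Thus $\Gamma$ permutes the primes containing $x$ transitively.

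Now let $\bx'$ be a cluster with no member proportional to $x$. We claim that $x$ is not a unit of $\cL(\bx')$. A Laurent monomial in a cluster lies in $\cU$ only if its exponents are nonnegative. So if $x$ were a unit, it would be a scalar times a product of members of $\bx'$. Each factor would be a unit of $\cL(\bx)$ lying in $\cU$, hence a nonconstant monomial in $\bx$ with nonnegative exponents. This forces a single factor, proportional to $x$, which proves the claim.

It follows that some height one prime contains $x$ and no member of $\bx'$. By transitivity, all height one primes containing $x$ have this property. Together with the first paragraph, this proves the lemma.
\end{proof}

\subsection{Values at the KR point}
For a polynomial $p$ in $\bx[0]$ and $m\ge0$, let $p[m]\in R_\C$ be the result of the substitution
$$Q_{\al,0}\mapsto\chi_{\al,2t_\al m},\qquad Q_{\al,1}\mapsto\chi_{\al,2t_\al m+1}.$$
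This is the value of $S^mp$ at the KR point.

\begin{lemma}\label{leading}
If $p\neq0$, then $p[m]\ne0$ for all large $m$. If some coefficient of $p$ is not an integer, then $p[m]\notin R$ for all large $m$.
\end{lemma}
\begin{proof}
The monomial $\prod_\al Q_{\al,0}^{u_\al}Q_{\al,1}^{v_\al}$ becomes a character with highest weight
$$\sum_\al\big(2t_\al m(u_\al+v_\al)+v_\al\big)\omega_\al,$$
of multiplicity one. For large $m$ these weights are distinct for the monomials of $p$. At a maximal one, the coefficient of $p[m]$ is a coefficient of $p$. This proves the first statement. For the second, apply the same argument after discarding the terms of $p$ with integer coefficients.
\end{proof}

\begin{defn}
For $f=p/q\in\cF$ and large $m$, put $f[m]=p[m]/q[m]$. We say that $f$ has the \emph{polynomial property} if $f[m]\in R_\C$ for infinitely many $m$.
\end{defn}

For large $m$ we have $Q_{\al,k}[m]=\chi_{\al,k+2t_\al m}$. So no two of the $Q_{\al,k}$ are proportional. By Lemma~\ref{coprime}, no height one prime meets both $\bx[0]$ and $\bx[-1]$, and therefore
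\begin{equation}\label{two}
\cU=\cL_0\cap\cL_{-1}.
\end{equation}

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, and let $f\in\cF$ be a Laurent polynomial in finitely many of the $Q_{\al,k}$. The following are equivalent:
\begin{enumerate}
\item $f\in\cU$;
\item $f[m]\in R_\C$ for all large $m$;
\item $f$ has the polynomial property.
\end{enumerate}
Moreover, $f[m]\in R$ for infinitely many $m$ if and only if $f\in\cU$ and the Laurent expansion of $f$ in the $Q_{\al,0},Q_{\al,1}$ has integer coefficients.
\end{thm}

In Section~\ref{centralizer} we construct $S$-invariant elements $H_1,\dots,H_r\in\cU$ with $H_\al[m]=\chi_{\al,1}$, an $r$-dimensional torus $A$, and a surjective morphism $\bar a:A\to\C^r$. We call an irreducible polynomial on $\C^r$ \emph{cyclotomic} if its zero set lies in the closure of $\bar a(\ker\lambda)$ for some nontrivial character $\lambda$ of $A$.

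\begin{thm}\label{rational}
If $f\in\cF$ has the polynomial property, then there is a product $\Pi$ of cyclotomic polynomials such that $\Pi(H_1,\dots,H_r)\,f\in\cU$.
\end{thm}

\section{The $Q$-systems and twisted centralizers}\label{centralizer}

\subsection{The unfolded group}
Let $G$ be the simply connected complex group of the same type as $\g$ if $d=1$, and of type $A_{2r-1},D_{r+1},E_6,D_4$ if $\g$ has type $B_r,C_r,F_4,G_2$ respectively. Fix a pinning, with maximal torus $T$, maximal unipotent subgroups $N,N^-$ and homomorphisms $\phi_i:SL_2\to G$. Let $\sigma$ be a diagram automorphism of order $d$.

The $\sigma$-orbits of nodes of $G$ are indexed by $I_r$, in such a way that the orbit $\al$ has $n_\al=d/t_\al$ elements. Choose representatives $i_\al$ so that $i_\al\sim i_\beta$ whenever $\al\sim\beta$. Then $i_\al$ has exactly $|C_{\al,\beta}|$ neighbors in the orbit $\beta\neq\al$.

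In $G\rtimes\langle\sigma\rangle$, put
$$\dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad w=\dot s_{i_1}\cdots\dot s_{i_r},\qquad c=w\sigma.$$
For $a\in\C^r$, put
$$
s(a)=\phi_{i_1}\begin{pmatrix}a_1&-1\\1&0\end{pmatrix}\cdots\phi_{i_r}\begin{pmatrix}a_r&-1\\1&0\end{pmatrix}\sigma .
$$
These elements form the twisted Steinberg section $Nc\cap cN^-$. Let $A=T^\sigma$, a torus of dimension $r$. We recall the following known facts about the conjugation action of $G$ on $G\sigma$.

\begin{itemize}
\item[(F1)] The map $a\mapsto s(a)$ induces an isomorphism $\C^r\to G\sigma/\!\!/G$. The centralizer in $G$ of each $s(a)$ has dimension $r$ \cite{St65,Moh}.
\item[(F2)] Two elements of $G\sigma$ have the same image in $G\sigma/\!\!/G$ if and only if their semisimple parts are conjugate. Every semisimple element is conjugate to some $t\sigma$ with $t\in A$, and its centralizer is connected \cite{St68,Moh}.
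\item[(F3)] Every element of $NcN$ is $N$-conjugate to some $s(a)$. Every element of $N^-cN^-$ is $N^-$-conjugate to some $s(a)$. These are the cases of twisted Coxeter elements, and of their inverses, in the cross-section theorem of He and Lusztig \cite{HL}.
\item[(F4)] The element $c$ has no fixed vector in the Lie algebra of $T$ \cite[\S7]{Spr}. Hence all elements of $Tc$ are $T$-conjugate.
\end{itemize}

We identify $G\sigma/\!\!/G$ with $\C^r$ by (F1), and let $\bar a(t)$ be the image of $t\sigma$. By (F2), $\bar a:A\to\C^r$ is surjective. Call $t\in A$ \emph{regular} if $\beta(t)^d\neq1$ for all roots $\beta$ of $G$. For regular $t$, (F2) shows that the centralizer of $t\sigma$ is $A$, and that $s(\bar a(t))$ is conjugate to $t\sigma$.

\begin{defn}
Let $Z=\{(a,z)\in\C^r\times G:\ z\,s(a)=s(a)\,z\}$, with its projection $\pi:Z\to\C^r$.
\end{defn}

\begin{lemma}\label{smooth}
The morphism $\pi$ is smooth, and $Z$ is irreducible of dimension $2r$.
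\end{lemma}
\begin{proof}
By (F1), the tangent spaces at $s(a)$ of the orbit and of the section are complementary. So $(g,a)\mapsto g\,s(a)g^{-1}$ is smooth. Distinct points of the section are not conjugate, so $\pi$ is the base change of this map to the section. Thus $\pi$ is smooth, and the components of $Z$ are disjoint and dominate $\C^r$. The general fiber is isomorphic to $A$, so there is only one component.
\end{proof}

\subsection{A solution of the $Q$-system}
The group $G\rtimes\langle\sigma\rangle$ acts on the direct sum of the fundamental representations of $G$, with highest weight vectors $v_j$ satisfying $\sigma v_j=v_{\sigma j}$. Let $v_j^*$ be the coefficient of $v_j$ in the $j$th summand. For $g\in G\rtimes\langle\sigma\rangle$, put
$$\Delta_j(g)=\langle v_j^*,gv_j\rangle .$$
We abbreviate the index $i_\al$ to $\al$.

\begin{thm}\label{solution}
The regular functions $(a,z)\mapsto\Delta_\al\big(z\,s(a)^{n_\al k}\big)$ on $Z$ satisfy the $Q$-system \eqref{Q}.
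\end{thm}
\begin{proof}
Write $s=s(a)$. Since $s\in Nc\cap cN^-$, we have for all $j$
$$
w^{-1}v_j=\sigma s^{-1}v_j,\qquad v_j^*w^{-1}=v^*_{\sigma^{-1}j}\,s^{-1}.
$$
If $j$ is not a representative, then $w$ fixes $v_j$ and $v_j^*$. It follows that
\begin{equation}\label{orbit}
v_{\sigma^ei_\beta}=s^ev_\beta,\qquad v^*_{\sigma^ei_\beta}=v_\beta^*s^{-e}\qquad(0\le e<n_\beta),
\end{equation}
and then that
\begin{equation}\label{ends}
\sigma^{-1}v_\beta=s^{n_\beta-1}v_\beta,\qquad \sigma^{-1}w^{-1}v_\beta=s^{-1}v_\beta,\qquad v_\beta^*w^{-1}=v_\beta^*s^{-n_\beta}.
\end{equation}

Fix $\al$ and $k$, and put $i=i_\al$ and $h=zs^{n_\al k}$. Then $h$ commutes with $s$, and $h\in G\sigma^p$ for some $0\le p<d$. The automorphism $\sigma^p$ fixes $i$, and $p=0$ if $\al$ is long. Write $w=w'\dot s_iw''$ and set
$$y=(w')^{-1}\,hs\,\sigma^{-1}(w'')^{-1}\sigma^{-p}\in G .$$
We apply the identity of Fomin and Zelevinsky \cite[Theorem 1.17]{FZ}. Because $\dot s_i^{-1}v_i=-\dot s_iv_i$, it reads
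\begin{equation}\label{minor}
\Delta_i(y)\,\Delta_i(\dot s_i^{-1}y\dot s_i^{-1})=\Delta_i(\dot s_i^{-1}y)\,\Delta_i(y\dot s_i^{-1})-\prod_{j\sim i}\Delta_j(y).
\end{equation}
The elements $w'$ and $w''$ fix $v_i$ and $v_i^*$. So $(w'')^{-1}\dot s_i^{-1}v_i=w^{-1}v_i$ and $v_i^*\dot s_i^{-1}(w')^{-1}=v_i^*w^{-1}$. By \eqref{ends}, the four minors with index $i$ in \eqref{minor} are, in order,
$$\Delta_\al(hs^{n_\al}),\quad \Delta_\al(hs^{-n_\al}),\quad \Delta_\al(h),\quad \Delta_\al(h).$$
These are the terms of \eqref{Q} with index $\al$.

It remains to compute the product. For $j$ in an orbit $\beta\neq\al$, put
$$\xi_j=v_j^*(w')^{-1},\qquad \eta_j=s\sigma^{-1}(w'')^{-1}v_j,$$
so that $\Delta_j(y)=\langle\xi_j,h\eta_{\sigma^{-p}j}\rangle$. Let $J=\{0,\dots,n_\beta-1\}$ if $\beta>\al$, and $J=\{1,\dots,n_\beta\}$ if $\beta<\al$. Equations \eqref{orbit} and \eqref{ends} give
$$\xi_j=v_\beta^*s^{-e},\qquad \eta_j=s^ev_\beta\qquad\text{for } j=\sigma^ei_\beta,\ e\in J .$$
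Hence $\Delta_j(y)=\Delta_\beta(hs^{e'-e})$, where $e'\in J$ is congruent to $e-p$ modulo $n_\beta$.

If $p=0$ or $n_\beta=1$, this is $\Delta_\beta(h)$, the function with indices $(\beta,t_\beta k/t_\al)$. Otherwise $\al$ is short, $\beta$ is long, and all $d$ nodes of an adjacent orbit $\beta$ are neighbors of $i$. In this case $e'-e=-p$ for $d-p$ values of $e$, and $e'-e=d-p$ for the other $p$ values. We obtain $d-p$ factors with indices $(\beta,\lfloor k/d\rfloor)$ and $p$ factors with indices $(\beta,\lfloor k/d\rfloor+1)$. In both cases this agrees with \eqref{Q}.
\end{proof}

For $M_1,\dots,M_r\in SL_2$, consider $x=\phi_{i_1}(M_1)\cdots\phi_{i_r}(M_r)\sigma$. If $\sigma j$ is not a representative, then $xv_j=v_{\sigma j}$ and $v_j^*x^{-1}=v_{\sigma j}^*$. Consequently
\begin{equation}\label{entries}
\Delta_\al(x^{n_\al})=(M_\al)_{11},\qquad \Delta_\al(x^{-n_\al})=(M_\al)_{22}.
\end{equation}
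In particular, at $z=1$ the solution in Theorem~\ref{solution} has initial values $1$ and $a_\al$. We identify $R_\C$ with $\C[a]$ by $\chi_{\al,1}=a_\al$. The recursion then gives
\begin{equation}\label{KRminor}
\chi_{\al,k}=\Delta_\al\big(s(a)^{n_\al k}\big),\qquad k\ge0 .
\end{equation}

\subsection{Initial data and conserved quantities}
Let $\Phi:Z\to\C^{2r}$ record the values of the solution at $k=0$ and $k=1$.

\begin{lemma}\label{onto}
There is a morphism $H:(\C^*)^{2r}\to\C^r$ such that every point $(b,b')\in(\C^*)^{2r}$ equals $\Phi(a,z)$ for some $(a,z)\in Z$ with $a=H(b,b')$.
\end{lemma}
\begin{proof}
Put $p_\al=b'_\al/b_\al$ and $q_\al=-\prod_\beta b_\beta^{-C_{\al,\beta}}$. Let
$$
M_\al=\begin{pmatrix}p_\al&q_\al\\1&(1+q_\al)/p_\al\end{pmatrix},\qquad x=\phi_{i_1}(M_1)\cdots\phi_{i_r}(M_r)\sigma,
$$
and let $a=H(b,b')$ be the image of $x$ in $G\sigma/\!\!/G$.

The lower left entries are $1$, so $x\in NcN$. The upper right entries are nonzero, so $x\in N^-TcN^-$. By (F4) there is $h\in T$ with $hxh^{-1}\in N^-cN^-$. By (F3) and (F1) there are $u\in N$ and $u_-\in N^-$ with
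$$x=u\,s(a)u^{-1},\qquad hxh^{-1}=u_-s(a)u_-^{-1}.$$
Then $z=u_-^{-1}hu$ commutes with $s(a)$. With $\tilde b_\al=\Delta_\al(h)\neq0$, we have
$$\Delta_\al\big(zs(a)^l\big)=\tilde b_\al\,\Delta_\al(x^l)\qquad(l\in\Z).$$
By \eqref{entries}, the values of the solution at $k=-1,0,1$ are $\tilde b_\al(1+q_\al)/p_\al$, $\tilde b_\al$ and $\tilde b_\al p_\al$. Equation \eqref{Q} at $k=0$ now says that $q_\al=-\prod_\beta\tilde b_\beta^{-C_{\al,\beta}}$.

The numbers $\epsilon_\al=b_\al/\tilde b_\al$ therefore satisfy $\prod_\beta\epsilon_\beta^{C_{\al,\beta}}=1$. Let $z_\epsilon\in T$ act on $v_j$ by $\epsilon_\al$ for all $j$ in the orbit $\al$. It is fixed by $\sigma$, and all simple roots of $G$ are trivial on it. Hence $(a,z_\epsilon z)\in Z$, and $\Phi(a,z_\epsilon z)=(b,b')$.
\end{proof}

Thus $\Phi$ is dominant, and we regard $\cF$ as a subfield of $\C(Z)$. By Theorem~\ref{solution}, $Q_{\al,k}$ is the function $\Delta_\al(zs(a)^{n_\al k})$. The translation $S$ is induced by the automorphism $(a,z)\mapsto(a,zs(a)^{2d})$ of $Z$. By \eqref{KRminor}, for every polynomial $p$ in $\bx[0]$,
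\begin{equation}\label{section}
p[m](a)=p\big(a,s(a)^{2dm}\big).
\end{equation}

\begin{cor}\label{regular}
Every element of $\cF$ that is regular on $Z$ lies in $\cU$. The components $H_\al$ of $H$ are equal to $a_\al$ on $Z$, and so they are $S$-invariant elements of $\cU$.
\end{cor}
\begin{proof}
Let $f=p/q$ be regular on $Z$, with $p$ and $q$ coprime polynomials in $\bx[0]$. If $q$ is not a monomial, there is a point of $(\C^*)^{2r}$ with $q=0$ and $p\ne0$. It lifts to $Z$ by Lemma~\ref{onto}, contradicting $p=fq$. So $f\in\cL_0$. The same applies to $Sf$, so $f\in\cL_{-1}$, and \eqref{two} gives $f\in\cU$.

The locus $a=H\circ\Phi$ is closed in $\Phi^{-1}((\C^*)^{2r})$ and maps onto $(\C^*)^{2r}$. It has dimension $2r$, so it is dense in $Z$ by Lemma~\ref{smooth}.
\end{proof}

\section{The converse of polynomiality}

By \eqref{section}, the polynomial property says that a function is regular along infinitely many of the sections $a\mapsto(a,s(a)^{2dm})$ of $\pi$. Over the image of the compact torus of $A$, these sections become nearly vertical as $m$ grows, and so they detect poles in the fibers.

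\begin{lemma}\label{horizontal}
If $f\in\cF$ has the polynomial property, then no component of its polar divisor in $Z$ dominates $\C^r$.
\end{lemma}
\begin{proof}
Suppose that one does. Then for general $a$ the fiber $\pi^{-1}(a)$ contains a point where $1/f$ is regular and zero, but near which $1/f$ does not vanish identically on the fiber.

The maximal compact subgroup $A_c$ is Zariski dense in $A$. So we may choose a regular $t_0\in A_c$ such that $\bar a(t_0)$ is general in this sense. By generic smoothness, we may also assume that there is a holomorphic map $t\mapsto g(t)\in G$, defined near $t_0$, with
$$s(\bar a(t))=g(t)\,t\sigma\,g(t)^{-1}.$$
The fiber over $\bar a(t)$ is then $g(t)Ag(t)^{-1}$. For $\xi$ in the Lie algebra of $A$, put
$$\psi(t,\xi)=(1/f)\big(\bar a(t),\,g(t)e^{\xi}g(t)^{-1}\big).$$
There is a point $\xi_0$ such that $\psi$ is holomorphic near $(t_0,\xi_0)$, we have $\psi(t_0,\xi_0)=0$, and $\psi(t_0,\cdot)$ is not identically zero.

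Let $m$ tend to infinity through values with $f[m]\in R_\C$, and put $l=2dm$. Choose $t_m\in A_c$ with $t_m^l=1$ and $t_m\to t_0$. On a small fixed ball around $\xi_0$, the holomorphic functions
$$\psi_m(\xi)=\psi\big(t_me^{\xi/l},\xi\big)$$
converge uniformly to $\psi(t_0,\xi)$. For $t=t_me^{\xi/l}$ we have
$$s(\bar a(t))^{l}=g(t)e^\xi g(t)^{-1}.$$
Thus $\psi_m$ is the value of $1/f$ along the $m$th section.

Write $f=p/q$ with $p,q$ polynomials in $\bx[0]$. The identity $(1/f)\,p=q$ and \eqref{section} give $\psi_m\,p[m]=q[m]$ at the points $\bar a(t_me^{\xi/l})$. These points are Zariski dense in $\C^r$. Since $p[m]=f[m]\,q[m]$ and $q[m]\neq0$, we get
$$\psi_m(\xi)\;f[m]\big(\bar a(t_me^{\xi/l})\big)=1$$
on the ball. As $f[m]$ is a polynomial, $\psi_m$ has no zero there. By Hurwitz's theorem, the limit either has no zero or vanishes identically. This contradicts the choice of $\xi_0$.
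\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
The variety $Z$ is smooth. By Lemma~\ref{horizontal}, there is a nonzero $\Pi\in\C[a]$ such that $F=\Pi f$ is regular on $Z$. Choose $\Pi$ of least degree. By Corollary~\ref{regular}, $\Pi(H)f\in\cU$. Let $\delta$ be an irreducible factor of $\Pi$, and suppose that it is not cyclotomic.

Since $\bar a$ is surjective, some irreducible component $Y$ of $\{\delta\circ\bar a=0\}$ dominates $\{\delta=0\}$. It lies in the kernel of no nontrivial character. There are countably many characters, so the points $t\in Y$ with $\lambda(t)\neq1$ for all nontrivial $\lambda$ are Zariski dense in $Y$.

Fix such a point $t$. It is regular, so the fiber of $\pi$ over $\bar a(t)$ is identified with $A$, and $s(\bar a(t))^{2dm}$ corresponds to $t^{2dm}$. On this fiber $F$ is a finite sum $\sum_\lambda c_\lambda\lambda$ of characters. The restriction of $F$ to the $m$th section is $\Pi\cdot f[m]$. It vanishes on $\{\delta=0\}$ whenever $f[m]$ is a polynomial. Hence
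$$\sum_\lambda c_\lambda\,\lambda(t)^{2dm}=0$$
for infinitely many $m$. No ratio $\lambda(t)/\lambda'(t)$ with $\lambda\neq\lambda'$ is a root of unity. By the Skolem--Mahler--Lech theorem \cite{Lech}, the sum vanishes along an arithmetic progression of values of $m$. A Vandermonde determinant then shows that all $c_\lambda$ are zero.

Thus $F$ vanishes on the fibers over a dense subset of $\{\delta=0\}$. Since $\pi$ is smooth, $F$ vanishes on the reduced divisor $\pi^{-1}\{\delta=0\}$. Then $F/\delta$ is regular, contrary to the choice of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is the argument of \cite[Section 4]{DFK}, attributed there to Fomin. Let $f\in\cU$, and expand $S^mf\in\cU$ in powers of $Q_{\al,1}$. It remains Laurent after the mutation at $Q_{\al,1}$. So the coefficient of each negative power is divisible by
$$Q_{\al,0}^2-\prod_{\beta\sim\al}Q_{\beta,0}^{|C_{\al,\beta}|},$$
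which vanishes at the KR point. Hence $f[m]$ is a polynomial in the $\chi_{\al,1}$. The implication $(2)\Rightarrow(3)$ is clear.

Assume (3). Theorem~\ref{rational} gives a nonzero $S$-invariant element $\Pi\in\cU$ with $\Pi f\in\cU$. By hypothesis there is also a product $q$ of variables $Q_{\al,k}$ with $qf\in\cU$. Suppose that a height one prime $\fp$ of $\cU$ contains both $\Pi$ and some $Q_{\al,k}$. The automorphism $S$ permutes the finitely many height one primes containing $\Pi$, so $S^n\fp=\fp$ for some $n>0$. Then $\fp$ contains $Q_{\al,k}$ and $Q_{\al,k+2t_\al n}$, which contradicts Lemma~\ref{coprime}. So at every height one prime, either $\Pi$ or $q$ is a unit. Since $\cU$ is a Krull domain, $f\in\cU$.

For the last assertion we may now assume that $f\in\cU$. Write $f=p/q$, with $p$ a polynomial and $q$ a monomial in $\bx[0]$. The character $q[m]$ has integer coefficients and highest coefficient $1$. By considering a maximal weight at which $f[m]$ has a non-integer coefficient, we see that $f[m]\in R$ if and only if $p[m]\in R$. By Lemma~\ref{leading}, this holds for infinitely many $m$ if and only if $p$ has integer coefficients.
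\end{proof}

\section{Discussion}

\subsection{Conserved denominators}
The factor $\Pi$ cannot be omitted from Theorem~\ref{rational}.

\begin{example}
Let $\g=\mathfrak{sl}_2$. Then $H=(Q_0^2+Q_1^2-1)/(Q_0Q_1)$ and $\bar a(t)=t+t^{-1}$. The function
$$f=\frac{Q_1}{H}=\frac{Q_0Q_1^2}{Q_0^2+Q_1^2-1}$$
is not Laurent. Nevertheless $f[m]=\chi_{2m+1}/\chi_1$ lies in $R$ for all $m$. The denominator $H$ vanishes at the image of the primitive fourth roots of unity.
\end{example}

\subsection{Virtual and true characters}
One might hope that the cluster variables outside the $Q$-system also specialize to characters of modules, up to a scalar. This fails after two mutations, at every time.

\begin{prop}
Let $\g$ be simply-laced of rank at least $2$, and let $\al\in I_r$. Then
$$
f=\frac{Q_{\al,2}^2\prod_{\beta\sim\al}Q_{\beta,0}-\prod_{\beta\sim\al}Q_{\beta,1}^2}{Q_{\al,1}}
$$
is a scalar multiple of a cluster variable, and for no $m\geq0$ is $f[m]$ a scalar multiple of the character of a $\g$-module.
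\end{prop}
\begin{proof}
Mutate $\bx[0]$ at $Q_{\al,0}$. The column of $Q_{\al,1}$ in the new exchange matrix has entry $2$ at $Q_{\al,2}$, and entries $1$ at $Q_{\beta,0}$ and $-2$ at $Q_{\beta,1}$ for $\beta\sim\al$. The normalizing roots of unity $\epsilon_\beta$ of \cite{DFK} satisfy $\epsilon_\al^2=-\prod_{\beta\sim\al}\epsilon_\beta$. So the mutation at $Q_{\al,1}$ yields a multiple of $f$.

First let $\g=\mathfrak{sl}_3$ and $\al=1$, and put $k=2m+1$. Write $h_n$ for the character of the $n$th symmetric power of $\C^3$, with $h_{-1}=0$. Then $\chi_{1,n}=h_n$ and $\chi_{2,n}=h_n^2-h_{n+1}h_{n-1}$, so
$$
f[m]=2h_{k-1}h_kh_{k+1}-h_k^3-h_{k+1}^2h_{k-2}.
$$
The multiplicity of an irreducible module in $h_ah_bh_c$ is the multiplicity of the weight $(a,b,c)$ in that module. The trivial module occurs in the three products with multiplicities $0,1,0$. The third symmetric power occurs with multiplicities $1,1,0$. Their multiplicities in $f[m]$ are therefore $-1$ and $+1$.

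In general, choose $\beta\sim\al$. For a virtual character whose weights are all at most $\lambda$, keep only the weights in $\lambda+\Z\al+\Z\beta$, and restrict to the corresponding $\mathfrak{sl}_3$. This operation is multiplicative when the bounds $\lambda$ are added, and it takes characters to characters. It takes $\chi_{\gamma,n}$ to the KR character of $\mathfrak{sl}_3$ if $\gamma\in\{\al,\beta\}$, and to $1$ otherwise \cite[\S2]{CP}. The highest weights of the two terms in the numerator of $f[m]$ differ by $(k+1)\al$. Hence the operation takes $f[m]$ to the virtual character just computed, which has multiplicities of both signs.
\end{proof}

\subsection{Open questions}
Theorem~\ref{main} recovers $\cU$ from the representation ring of $\g$. We do not know how to recognize the cluster variables from their sequences of values, or whether any of them other than the $Q_{\al,k}$ specialize to true characters. The proof also gives no explicit bound, in terms of $f$, for the last $m$ at which a Laurent polynomial outside $\cU$ can take a value in $R_\C$.

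\begin{thebibliography}{HKOTY}
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005), 1--52.
\bibitem[BFM]{BFM} R. Bezrukavnikov, M. Finkelberg and I. Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. 141 (2005), 746--768.
\bibitem[CW]{CW} S. Cautis and H. Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. 32 (2019), 709--778.
\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Minimal affinizations of representations of quantum groups: the simply laced case}, J. Algebra 184 (1996), 1--30.
\bibitem[CZ]{CZ} P. Corvaja and U. Zannier, \emph{Finiteness of integral values for the ratio of two linear recurrences}, Invent. Math. 149 (2002), 431--451.
\bibitem[DFK]{DFK} P. Di Francesco and R. Kedem, \emph{$Q$-systems as cluster algebras II: Cartan matrix of finite type and the polynomial property}, Lett. Math. Phys. 89 (2009), 183--216.
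\bibitem[Du]{Dum} I. Dumanski, \emph{A geometric approach to Feigin--Loktev fusion product and cluster relations in coherent Satake category}, arXiv:2308.05268.
\bibitem[FT]{FT} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, arXiv:1708.01795.
\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.
\bibitem[FL]{FL} L. Francone and B. Leclerc, \emph{Cluster structures on schemes of bands}, preprint.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013), 249--274.
\bibitem[HKOTY]{HKOTY} G. Hatayama, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, \emph{Remarks on fermionic formula}, Contemp. Math. 248 (1999), 243--291.
\bibitem[HL]{HL} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross section}, J. Amer. Math. Soc. 25 (2012), 739--757.
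\bibitem[He]{Her} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. 596 (2006), 63--87.
\bibitem[Ke]{Ke} R. Kedem, \emph{$Q$-systems as cluster algebras}, J. Phys. A 41 (2008), 194011.
\bibitem[KR]{KR} A. N. Kirillov and N. Yu. Reshetikhin, \emph{Representations of Yangians and multiplicities of occurrence of the irreducible components of the tensor product of representations of simple Lie algebras}, J. Soviet Math. 52 (1990), 3156--3164.
\bibitem[Le]{Lech} C. Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953), 417--421.
\bibitem[Mo]{Moh} S. Mohrdieck, \emph{Conjugacy classes of non-connected semisimple algebraic groups}, Transform. Groups 8 (2003), 377--395.
\bibitem[Na]{Nak} H. Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of quantum affine algebras}, Represent. Theory 7 (2003), 259--274.
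\bibitem[Sp]{Spr} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.
\bibitem[St65]{St65} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965), 49--80.
\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[Wi]{Wil} H. Williams, \emph{$Q$-systems, factorization dynamics, and the twist automorphism}, Int. Math. Res. Not. (2015), no.~22, 12042--12069.
\end{thebibliography}
\end{document}
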